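\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1,T5]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\field}{\mathbb{F}_2}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Hung}{H{\uhorn}ng}

\title[$\cala$-decomposability of the Singer construction]{A short proof of the $\cala$-decomposability of the Singer construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an unstable module over the mod $2$ Steenrod algebra $\cala$ and let $R_sM\subset \field[x_1,\ldots,x_s]\otimes M$ be its Singer construction. \Hung{} and Powell proved that, for $s>2$, each element of $R_sM$ of positive degree is $\cala$-decomposable in $\field[x_1,\ldots,x_s]\otimes M$.

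We give a direct proof, which uses no induction on monomials and no formulae for the Steenrod action on Dickson invariants. Modulo decomposables, an element of $R_sM$ reduces to the term containing one particular power of $x_1$, and this term vanishes for degree reasons when $s>2$. The argument also determines what survives when $s=2$.
\end{abstract}

\maketitle

\section{Introduction}

The spherical class conjecture (cf.\ \cite{Curtis,H_spherical}) asserts that, in positive degrees, the mod $2$ Hurewicz map
\[
\pi_*(Q_0S^0)\rightarrow H_*(Q_0S^0;\field)
\]
detects nothing beyond the elements of Hopf invariant one and of Kervaire invariant one. These have Adams filtration at most two. \Hung{} has conjectured that the Hurewicz map of $Q_0X$ kills the classes of higher filtration for every pointed CW-complex $X$ (see \cite[Section 1]{HP}).

The algebraic model for this problem is due to Lannes and Zarati \cite{LZ}. Write $\cala$ for the mod $2$ Steenrod algebra and $P_s$ for $\field[x_1,\ldots,x_s]$, with $|x_i|=1$. An unstable $\cala$-module $M$ has a Singer construction $R_sM\subset P_s\otimes M$, and the Lannes-Zarati morphism maps $\mathrm{Ext}^s_\cala(\Sigma^{-s}M,\field)$ to the dual of $\field\otimes_\cala R_sM$. Its composite with Singer's algebraic transfer \cite{S} is dual to the map induced by the inclusion of $R_sM$ in $P_s\otimes M$ (see \cite[Appendix]{HP}). The weak generalized algebraic spherical class conjecture predicted that this composite vanishes in positive degrees for $s>2$. It was established by \Hung{} and Powell:

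\begin{Theorem}[\cite{HP}]\label{main}
Let $M$ be an unstable $\cala$-module and let $s>2$. Then the natural map
\[
R_sM\rightarrow \field\otimes_\cala(P_s\otimes M)
\]
vanishes in all positive degrees.
\end{Theorem}

The purpose of this paper is to give a short and elementary proof.

\begin{rem}
Several cases were known before \cite{HP}.
\begin{enumerate}
\item For $M=\field$, the module $R_sM$ is the Dickson algebra $D_s$. The case $s=3$ is due to \Hung{} \cite{H_spherical}, with a second proof by Tan and Xu \cite{TX}. The case of general $s$ is due to \Hung{} and Nam \cite{HN}; see also Xu \cite{Xu}.
\item The case $M=P_k$ is due to \Hung{} and Nam \cite{HN2}.
\end{enumerate}
None of these results is used below.
\end{rem}

The proof in \cite{HP}, which develops the methods of \cite{HN,HN2}, is the only earlier proof of the general statement known to us. It first reduces to $s=3$ and $M$ free, and treats the $D_3$-module generators of $R_3M$ separately. The other elements are handled by an induction on the `fullness' of a Dickson monomial, with a secondary argument on its length. This relies on the Steenrod action on the Dickson and M\`ui invariants and on the Margolis homology of $P_3$.

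Here all $s$ and all $M$ are treated at once, by expanding in powers of a single variable. Let $z\in R_sM$ have degree $d$, and let $a$ be the integer of the form $2^m-1$ such that $a\leq d\leq 2a$. Write $z_a$ for the coefficient of $x_1^a$ in $z$. There are two steps:
\begin{enumerate}
\item Modulo $\cala$-decomposables, $z$ equals $x_1^a\otimes z_a$ (Proposition \ref{prop:reduction}).
\item The coefficient $z_a$ is divisible by $(x_2\cdots x_s)^a$ (Lemma \ref{lem:divisible}).
\end{enumerate}
Thus $z$ is decomposable unless $sa\leq d\leq 2a$, which forces $s\leq 2$ or $d=0$.

When $s=2$, the same inequalities single out the Kervaire degrees, and give the following complement. For $M=\field$, compare \cite{H_spherical}.

\begin{Theorem}\label{rank_two}
For an unstable $\cala$-module $M$, the image of $R_2M\rightarrow\field\otimes_\cala(P_2\otimes M)$ is isomorphic to $M^0$ in each degree $2^{m+1}-2$, $m\geq 0$, and is zero in all other degrees.
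\end{Theorem}

In particular, the conclusion of Theorem \ref{main} holds for $s=2$ if $M^0=0$. This is in line with Eccles' conjecture on spherical classes for connected spaces (see \cite{Z}).

\begin{rem}
\
\begin{enumerate}
\item The facts in Section \ref{sect:background} are classical \cite{Mui,LZ}. Lemma \ref{lem:high} is an instance of Wood's $\chi$-trick \cite{Wood}, written out as a telescoping sum. The congruence (\ref{eqn:lucas}) is the familiar reason why `spikes' are indecomposable (see \cite{WW}). The contribution of this paper is the pair of steps above.
\item In the course of their induction, \Hung{} and Powell obtain two auxiliary refinements for the $D_s$-decomposable elements of $R_sM$. These concern decomposability in the submodule $P_s\otimes_{D_s}R_sM$ and, for $s=3$, the subalgebra $\cala(n)$ that is needed \cite[Sections 3 and 5]{HP}. The present argument neither uses nor recovers them.
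\end{enumerate}
\end{rem}

\bigskip
\noindent
{\bf Organization of the paper:} Section \ref{sect:background} defines $R_sM$ and, for completeness, proves the two standard inclusions that are required. The first step is carried out in Section \ref{sect:reduction} and the second in Section \ref{sect:proof}, which completes the proof of Theorem \ref{main}. The Appendix proves Theorem \ref{rank_two}.

\section{Background}
\label{sect:background}

An $\cala$-module $L$ is unstable if $Sq^iy=0$ whenever $i>|y|$. Such a module is zero in negative degrees, and tensor products of unstable modules are unstable. By convention, $Sq^i=0$ for $i<0$. An element of $L$ is \emph{hit}, or $\cala$-decomposable, if it lies in $\sum_{i>0}Sq^iL$, the kernel of $L\rightarrow\field\otimes_\cala L$.

We use one classical fact about the free unstable module $F(n)$ on a class $\iota_n$ of degree $n$: the map $F(n)\rightarrow\field[t_1,\ldots,t_n]$ given by $\iota_n\mapsto t_1\cdots t_n$, where $|t_i|=1$, is injective \cite[Section 1.6]{Schwartz}.

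For an unstable module $L$ and a variable $u$ of degree one, the total Steenrod power is the natural additive map $\st_u:L\rightarrow\field[u]\otimes L$ given on homogeneous elements by
\[
\st_u(y)=\sum_{i=0}^{|y|}u^{|y|-i}\otimes Sq^iy.
\]
It is multiplicative, by the Cartan formula. For a linear form $\ell$ in a polynomial algebra, $\st_u(\ell)=\ell(\ell+u)$.

\begin{defn}[\cite{LZ}]
Let $D_s=P_s^{\gl_s(\field)}$ be the Dickson algebra and set $\st_s=\st_{x_1}\circ\cdots\circ\st_{x_s}$. For an unstable module $M$, the Singer construction $R_sM$ is the $D_s$-submodule of $P_s\otimes M$ generated by $\st_s(M)$.
\end{defn}

In particular, writing $P_1=\field[u]$, the module $R_1L$ is spanned by the elements $u^e\,\st_u(y)$, with $e\geq0$ and $y\in L$ homogeneous.

\begin{nota}
Write $P'=\field[x_2,\ldots,x_s]$, so that $P_s\otimes M=\field[x_1]\otimes(P'\otimes M)$. For $z\in\field[u]\otimes L$, define $z_k\in L$ by $z=\sum_{k\geq 0}u^k\otimes z_k$. For $z\in P_s\otimes M$, this notation is used with $u=x_1$ and $L=P'\otimes M$.
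\end{nota}

\begin{lem}\label{lem:transvection}
Let $B$ be an integral domain of characteristic two and let $0\neq b\in B$. If $f\in B[t_1,\ldots,t_n]$ is fixed by each substitution $t_i\mapsto t_i+b$, then $f$ is a polynomial over $B$ in the elements $q_i=t_i(t_i+b)$.
\end{lem}

\begin{proof}
Since $q_i$ is a monic quadratic in $t_i$, there is a unique expression $f=\sum_Ig_I\prod_{j\in I}t_j$, with $I\subset\{1,\ldots,n\}$ and $g_I\in B[q_1,\ldots,q_n]$. The $i$th substitution fixes each $g_I$, so it changes $f$ by $b\sum_{I\ni i}g_I\prod_{j\in I\setminus\{i\}}t_j$. Hence $g_I=0$ for every non-empty $I$.
\end{proof}

\begin{prop}[cf.\ \cite{LZ}]\label{prop:inclusions}
For $s\geq1$ and an unstable module $M$,
\begin{enumerate}
\item $R_sM\subset D_s\otimes M$;
\item $R_sM\subset R_1(P'\otimes M)$, where $R_1$ is formed with the variable $x_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Iterating $\st_u(\ell)=\ell(\ell+u)$ gives $\st_s(t_1\cdots t_n)=\prod_i\prod_v(t_i+v)$, where $v$ runs over the linear span of $x_1,\ldots,x_s$. This is $\gl_s(\field)$-invariant, hence so is $\st_s(\iota_n)\in P_s\otimes F(n)$. By naturality, $\st_s(M)\subset D_s\otimes M$.

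(ii) By Lemma \ref{lem:transvection} with $B=\field[x_1]$ and $b=x_1$, each element of $D_s$ is a polynomial in $x_1$ and the $\st_{x_1}(x_i)$, $i\geq2$. It is therefore a sum of terms $x_1^e\,\st_{x_1}(g)$ with $g\in P'$. For $y\in M$, one has $\st_s(y)=\st_{x_1}(y')$ for some $y'\in P'\otimes M$. Thus $x_1^e\,\st_{x_1}(g)\,\st_s(y)=x_1^e\,\st_{x_1}(gy')$ lies in $R_1(P'\otimes M)$.
\end{proof}

\section{Reduction to a single coefficient}
\label{sect:reduction}

In this section, $L$ is an unstable module and $a=2^m-1$, with $m\geq 0$. The terms above $u^a$ and those below $u^a$ are each removed by an explicit formula.

\begin{lem}\label{lem:high}
If $z\in\field[u]\otimes L$ has degree $d\leq2a$, then $\sum_{k>a}u^k\otimes z_k$ is hit in $\field[u]\otimes L$.
\end{lem}

\begin{proof}
The sum has the form $u^{2^m}w$, where $w\in\field[u]\otimes L$ has degree $d-a-1<a$. The total square of $u^{2^j}$ is $u^{2^j}+u^{2^{j+1}}$, so the Cartan formula gives
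\[
Sq^{2^m-2^j}\big(u^{2^j}w\big)=u^{2^j}Sq^{2^m-2^j}w+u^{2^{j+1}}Sq^{2^m-2^{j+1}}w .
\]
The sum of these identities over $0\leq j<m$ telescopes:
\[
\sum_{0\leq j<m}Sq^{2^m-2^j}\big(u^{2^j}w\big)=u\,Sq^aw+u^{2^m}w.
\]
The left hand side is hit, and $Sq^aw=0$ by instability.
\end{proof}

\begin{lem}\label{lem:low}
If $z\in R_1L$ has degree $d\geq a$, then $\sum_{k<a}u^k\otimes z_k$ is hit in $\field[u]\otimes L$.
\end{lem}

\begin{proof}
By linearity, we may take $z=u^e\,\st_u(y)$, so that $d=e+2|y|$. Put $N=e+|y|$. Then $z_k=Sq^{N-k}y$ for all $k\geq0$; for $k<e$, both sides are zero, by instability.

Let $0\leq j<m$. The binomial coefficients $\binom{2^j-1}{t}$, $0\leq t\leq 2^j-1$, are all odd, so the Cartan formula gives
\[
Sq^{N+1-2^j}\big(u^{2^j-1}\otimes y\big)
=\sum_{k=2^j-1}^{2^{j+1}-2}u^k\otimes Sq^{N-k}y
=\sum_{k=2^j-1}^{2^{j+1}-2}u^k\otimes z_k .
\]
Since $2N\geq d\geq 2^{j+1}-1$, one has $N\geq2^j$. The operation on the left thus has positive degree, and the sum on the right is hit. As $j$ varies, the ranges of summation partition $\{0,\ldots,a-1\}$.
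\end{proof}

Adding the two sums gives:

\begin{prop}\label{prop:reduction}
If $z\in R_1L$ has degree $d$, with $a\leq d\leq2a$, then $z-u^a\otimes z_a$ is hit in $\field[u]\otimes L$. \qed
\end{prop}

\section{Proof of the main theorem}
\label{sect:proof}

If $a=2^m-1$ and $0\leq n\leq a$, then the $m$ binary digits of $a-n$ are complementary to those of $n$. By Lucas' theorem,
\begin{equation}\label{eqn:lucas}
\binom{n}{a-n}\equiv 0 \mod 2\qquad\text{for }0\leq n<a.
\end{equation}

\begin{lem}\label{lem:divisible}
If $z\in D_s\otimes M$ and $a=2^m-1$, then $z_a\in (x_2\cdots x_s)^aP'\otimes M$.
\end{lem}

\begin{proof}
It suffices to show that the coefficient of $x_1^a$ in a polynomial $f\in D_s$ is divisible by $x_r^a$, for each $r\geq2$. Since $f$ is fixed by $x_1\mapsto x_1+x_r$, Lemma \ref{lem:transvection} with $B=P'$ and $b=x_r$ gives
\[
f=\sum_{n\geq0}g_n\,x_1^n(x_1+x_r)^n,\qquad g_n\in P'.
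\]
The coefficient of $x_1^a$ is $\sum_{a/2\leq n\leq a}\binom{n}{a-n}g_nx_r^{2n-a}$, which equals $g_ax_r^a$ by (\ref{eqn:lucas}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in R_sM$ have degree $d>0$. Choose $m\geq1$ with $2^m\leq d+1<2^{m+1}$ and put $a=2^m-1$, so that $1\leq a\leq d\leq2a$.

By Proposition \ref{prop:inclusions}(ii), Proposition \ref{prop:reduction} applies with $u=x_1$ and $L=P'\otimes M$. Hence $z-x_1^a\otimes z_a$ is hit in $P_s\otimes M$.

By Proposition \ref{prop:inclusions}(i) and Lemma \ref{lem:divisible}, $z_a$ lies in $(x_2\cdots x_s)^aP'\otimes M$, which is zero in degrees less than $(s-1)a$. As $s>2$, the degree of $z_a$ is $d-a\leq a<(s-1)a$. Therefore $z_a=0$ and $z$ is hit.
\end{proof}

\appendix
\section{The case $s=2$}

\begin{proof}[Proof of Theorem \ref{rank_two}]
Let $z\in R_2M$ have degree $d$ and choose $a=2^m-1$ with $a\leq d\leq2a$. As above, $z-x_1^a\otimes z_a$ is hit and $z_a$ is divisible by $x_2^a$. If $d<2a$, then $z_a=0$ and $z$ is hit. If $d=2a$, then $z_a=x_2^a\otimes y$ with $y\in M^0$. The image in degree $2a$ is thus contained in that of the linear map
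\[
M^0\rightarrow\field\otimes_\cala(P_2\otimes M),\qquad y\mapsto[(x_1x_2)^a\otimes y].
\]

Every $y\in M^0$ arises in this way. Indeed, $\st_2(y)=1\otimes y$ and $c=x_1(x_1+x_2)+x_2^2$ belongs to $D_2$, so $c^a\otimes y\in R_2M$. By the proof of Lemma \ref{lem:divisible}, the coefficient of $x_1^a$ in $c^a$ is $x_2^a$.

It remains to see that the displayed map is injective. Let $i>0$ and consider an element $Sq^i(x_1^px_2^q\otimes y')$ of degree $2a$, with $y'$ homogeneous. The coefficient of $(x_1x_2)^a$ in it lies in $M^0$, hence vanishes unless $|y'|=0$ and $p,q\leq a$. In that case it equals $\binom{p}{a-p}\binom{q}{a-q}y'$, which is zero by (\ref{eqn:lucas}), since $p+q<2a$. So $(x_1x_2)^a\otimes y$ is hit only if $y=0$.
\end{proof}

\end{document}
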